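\documentclass[letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
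\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Rodier's Theorem for a $p$-adic Unipotent Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Rodier, the smooth representations of a $p$-adic vector group are the sheaves on its dual. We extend this theorem to every $p$-adic unipotent group $G$. The relation of lying in the same coadjoint orbit admits a locally compact topology for which the Liouville measures vary continuously, even where the dimension of the orbits jumps. For any such topology, the convolution algebra of the relation is the Hecke algebra of $G$, and the equivariant sheaves on $\g^*$ are the smooth representations of $G$. We also prove that two $p$-adic unipotent groups have equivalent categories of smooth representations if and only if their coadjoint actions are orbit equivalent by a homeomorphism preserving Liouville measures. For the unitriangular group $U_n(F)$, the category remembers only the size of the residue field of $F$ when $n=3$, and it determines $n$ and $F$ when $n\geq4$.
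\end{abstract}

\section{Introduction}
\label{intro}

All of the results are stated in this section, along with the definitions needed to read them. The later sections contain the proofs.

Our aim is to describe the whole category of smooth representations of a $p$-adic unipotent group $G$ in terms of coadjoint orbits. Let $\g$ be the Lie algebra of $G$, and let $E\subset\g^*\times\g^*$ be the set of pairs of points lying in the same orbit. We shall give $E$ a locally compact topology and prove that smooth representations of $G$ are the same thing as $E$-equivariant sheaves on $\g^*$. This is Theorem \ref{main} below. When $G$ is abelian, $E$ is the diagonal and the statement is Rodier's theorem \cite{Rod}. Campbell \cite{Cam} asked whether Rodier's theorem has an extension to $p$-adic unipotent groups, and Theorem \ref{main} answers this question for all such groups and all primes $p$.

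\subsection{Earlier work}

Kirillov's classification of irreducible representations \cite{Kir} was carried over to $p$-adic groups by Moore \cite{Moo}, and Boyarchenko and Sabitova \cite{BS} proved that it is a homeomorphism. Gelfand and Kazhdan \cite{GK} studied extensions of smooth representations. The work closest to ours is \cite{Cam}, which shows that smooth representations have stalks and restriction functors that behave like those of sheaves, and computes the Bernstein center.

Several of our tools are borrowed. Exhausting $G$ by uniform subgroups is the method of \cite{BS}, where it is credited to Drinfeld. Lemma \ref{branch} is a lattice version of Kirillov's analysis of ideals of codimension one. Our topology on $E$ imitates the tail equivalence relation that Str\u{a}til\u{a} and Voiculescu \cite{SV} and Renault \cite{Ren} attach to an inductive limit of semisimple algebras, with coadjoint orbits in place of simple modules. We use Elliott's classification of such limits \cite{Ell}. The \'etale counterpart of Proposition \ref{modsheaf} is due to Steinberg \cite{Ste}. Theorem \ref{iso} and Lemma \ref{split} are modeled on results for minimal Cantor systems by Giordano, Putnam and Skau \cite{GPS} and by Glasner and Weiss \cite{GW}.

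\subsection{Basic notions and Rodier's theorem}

An $\ell$-\emph{space} is a locally compact, totally disconnected Hausdorff space. We write $C_c^\infty(X)$ for the locally constant, compactly supported complex functions on $X$, and $\Sh(X)$ for the category of sheaves of complex vector spaces.

Fix a prime $p$. A $p$-\emph{adic unipotent group} is the group $G=\exp\g$ of a nonzero finite-dimensional nilpotent Lie algebra $\g$ over $\Q_p$. Unipotent groups over finite extensions of $\Q_p$ are included by restriction of scalars. We transport Haar measures from $\g$ to $G$ by $\exp$. The category $\cR(G)$ of smooth complex representations is the category of nondegenerate modules over the Hecke algebra $\cH(G)=C_c^\infty(G)$. The set of its simple objects up to isomorphism, with the Fell topology, is $\widehat G$. We fix a character $\psi$ of $\Q_p$ with kernel $\Z_p$ and use it to identify $\g^*$ with the Pontryagin dual of $\g$.

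For abelian $G$, Rodier's theorem says that $\cR(G)\simeq\Sh(\g^*)$. One might hope that $\cR(G)\simeq\Sh(\widehat G)$ in general, but this never happens for a nonabelian group.

\begin{proposition}
\label{nospace}
If $\cR(G)$ is equivalent to $\Sh(X)$ for some topological space $X$, then $G$ is abelian.
\end{proposition}

\subsection{The orbit method}

For $\xi\in\g^*$, let $\g_\xi$ be the radical of the form $\beta_\xi(x,y)=\xi([x,y])$. The stabilizer of $\xi$ is $G_\xi=\exp\g_\xi$. The orbit $\cO=G\xi$ is closed in $\g^*$, and $G/G_\xi\to\cO$ is a homeomorphism (see \cite{Moo}). The space $\g/\g_\xi$ has a unique Haar measure that is self-dual for $\psi\circ\beta_\xi$. The corresponding invariant measure $\mu_\cO$ on $\cO$ is the \emph{Liouville measure}. We regard it as a measure on $\g^*$. It has total mass one if $\cO$ is a point, and infinite mass otherwise.

We use the following known results. For (a) and (b) see \cite{Moo,Rod,How1,vD,Mat}; the normalization in (b) is checked in Section \ref{orbits}. Part (c) is \cite[Theorem 3.1]{BS}.

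\begin{theorem}[The orbit method]
\label{kirillov}
\begin{enumerate}
\item[(a)] For $\xi\in\cO$, choose a subalgebra $\fp$ which is maximal isotropic for $\beta_\xi$. The representation $\pi_\cO$ compactly induced from the character $\psi\circ\xi\circ\log$ of $\exp\fp$ is irreducible and admissible, and $\cO\mapsto\pi_\cO$ is a well-defined bijection $\g^*/G\to\widehat G$.
\item[(b)] For $a\in\cH(G)$, put $\hat a(\xi)=\int_\g a(\exp x)\psi(\xi(x))\,dx$. Then $\tr\pi_\cO(a)=\int\hat a\,d\mu_\cO$.
\item[(c)] The bijection in (a) is a homeomorphism for the quotient topology on $\g^*/G$.
\end{enumerate}
\end{theorem}

From now on we identify $\widehat G$ with $\g^*/G$. By (a), $\pi_\cO$ has dimension one if $\cO$ is a point, and countably infinite dimension otherwise.

\begin{definition}
The space $T(G)$ of \emph{orbital integrals} consists of the functions $\cO\mapsto\int\varphi\,d\mu_\cO$ on $\widehat G$, where $\varphi\in C_c^\infty(\g^*)$.
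\end{definition}

\subsection{Liouville topologies}

The topology that $E$ inherits from $\g^*\times\g^*$ need not be locally compact, so we look for a finer one. In what follows, $d\eta$ denotes the Liouville measure of the orbit over which $\eta$ ranges.

\begin{definition}
\label{liouville}
A \emph{Liouville topology} is a topology making $E$ a second countable $\ell$-space, such that:
\begin{enumerate}
\item[(L1)] the projections $\pr_1,\pr_2:E\to\g^*$, the diagonal $\g^*\to E$, the flip $(\xi,\eta)\mapsto(\eta,\xi)$ and the composition $((\xi,\eta),(\eta,\zeta))\mapsto(\xi,\zeta)$ are continuous;
\item[(L2)] for each $\xi$, the map $G\xi\to E$ given by $\eta\mapsto(\xi,\eta)$ is continuous;
\item[(L3)] for each $k\in C_c^\infty(E)$, the function $\xi\mapsto\int k(\xi,\eta)\,d\eta$ is locally constant on $\g^*$.
\end{enumerate}
\end{definition}

In the language of groupoids, we ask that $E$ be a locally compact groupoid over $\g^*$ for which the Liouville measures form a locally constant Haar system. The definition does not mention representations.

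Consider the three-dimensional Heisenberg group over $\Q_p$. Its orbits are the planes $\{t\}\times\Q_p^2$ for $t\neq0$, with measure $|t|^{-1}dv$, and the individual points of $\{0\}\times\Q_p^2$. By (L3), a compact open neighborhood of the pair $(0,0)\in E$ has fibers of Liouville volume one over all $\xi$ near $0$. In the plane at height $t$ such a fiber has area $|t|$, so it is able to shrink to a point as $t\to0$. Our first theorem says that neighborhoods of this kind can be chosen coherently across all strata of any group.

\begin{theorem}
\label{exist}
For every $p$-adic unipotent group $G$, the relation $E$ admits a Liouville topology. It can be chosen so that the map $G\times\g^*\to E$, $(g,\xi)\mapsto(g\xi,\xi)$, is continuous.
\end{theorem}

\subsection{Smooth representations as sheaves}

Given a Liouville topology, $C_c^\infty(E)$ is an algebra under the composition of kernels
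\[ (k*l)(\xi,\zeta)=\int k(\xi,\eta)\,l(\eta,\zeta)\,d\eta. \]

\begin{definition}
An $E$-\emph{equivariant sheaf} is a sheaf $\cF\in\Sh(\g^*)$ with linear isomorphisms $\alpha_{\xi\eta}:\cF_\eta\to\cF_\xi$ for $(\xi,\eta)\in E$, satisfying $\alpha_{\xi\eta}\alpha_{\eta\zeta}=\alpha_{\xi\zeta}$. These must be continuous: for local sections $m$ and $m'$, the set of $(\xi,\eta)$ with $\alpha_{\xi\eta}m(\eta)=m'(\xi)$ is open in $E$. Such sheaves form an abelian category $\Sh_E(\g^*)$.
\end{definition}

An example is the constant sheaf on an orbit $\cO$, extended by zero, which we denote by $\C_\cO$. Here is the main theorem.

\begin{theorem}
\label{main}
Let $G$ be a $p$-adic unipotent group, and give $E$ any Liouville topology. There are an isomorphism of algebras and an equivalence of categories
\[ \cH(G)\cong C_c^\infty(E),\qquad \cR(G)\simeq\Sh_E(\g^*), \]
under which $\pi_\cO$ corresponds to the module $C_c^\infty(\cO)$ and to the sheaf $\C_\cO$. The stalk at $\xi\in\cO$ of the sheaf corresponding to $M$ is the multiplicity space of $\pi_\cO$ in the largest $\pi_\cO$-isotypic quotient of $M$.
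\end{theorem}

So the stalks defined in \cite{Cam} are the stalks of an actual sheaf. The equivalence depends on choices, and we do not claim that it is compatible with induction or restriction. For odd $p$ the appendix gives an explicit formula for one such equivalence.

\begin{corollary}
\label{embed}
There is an exact, fully faithful functor from $\cR(G)$ to the category of $G$-equivariant sheaves on $\g^*$ which sends $\pi_\cO$ to $\C_\cO$.
\end{corollary}

\begin{corollary}
\label{model}
There is a smooth representation $M$ such that $\dim\Hom_G(M,\pi)=1$ for every $\pi\in\widehat G$, and such that $\End_G(M)$ is the Bernstein center of $\cR(G)$. This center is the algebra of locally constant functions on $\widehat G$.
\end{corollary}

The last sentence is the main theorem of \cite{Cam} for these groups. The representation $M$ is the one corresponding to the constant sheaf.

\subsection{The isomorphism problem}

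Next we ask how much of $G$ is remembered by $\cR(G)$. For related questions about real nilpotent groups and about reductive groups, see \cite{BB} and \cite{Kar}. In our setting the category remembers exactly the partition of $\g^*$ into orbits, together with their measures.

\begin{theorem}
\label{iso}
Let $G$ and $G'$ be $p$-adic unipotent groups. The following conditions on a bijection $h:\widehat G\to\widehat{G'}$ are equivalent.
\begin{enumerate}
\item[(a)] It is induced by an equivalence $\cR(G)\simeq\cR(G')$.
\item[(b)] It is induced by an algebra isomorphism $\cH(G)\cong\cH(G')$.
\item[(c)] There is a homeomorphism $\Phi:\g^*\to\g'^*$ with $\Phi(\cO)=h(\cO)$ and $\Phi_*\mu_\cO=\mu_{h(\cO)}$ for every orbit $\cO$.
\item[(d)] Composition with $h$ maps $T(G')$ onto $T(G)$.
\end{enumerate}
Any such $h$ is a homeomorphism.
\end{theorem}

Taking $G'=G$, we see that every homeomorphism of $\g^*$ which permutes the orbits and their measures can be quantized to an automorphism of $\cH(G)$. Conversely, every automorphism of $\cH(G)$ acts on $\widehat G$ as such a homeomorphism does.

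\subsection{Heisenberg groups and triangular groups}

Suppose $\g$ has nilpotence class two, and put $\z=[\g,\g]$ and $\fv=\g/\z$. Each $t\in\z^*$ defines an alternating form $\beta_t$ on $\fv$. The group $G$ is \emph{nonsingular} if $\beta_t$ is nondegenerate for all $t\neq0$. In that case we choose a basis of $\fv$ and set
\[ D(G)=\{\,|\Pf\beta_t| : t\in\z^*,\ t\neq0\,\}\subset p^{\Z}. \]

\begin{theorem}
\label{twostep}
Let $G$ and $G'$ be nonsingular. Then $\widehat G$ and $\widehat{G'}$ are homeomorphic, and $\cR(G)\simeq\cR(G')$ if and only if $D(G')=p^kD(G)$ for some $k\in\Z$. In particular, for Heisenberg groups of dimension $2n+1$ over finite extensions of $\Q_p$ with residue field $\mathbb{F}_q$, the number $q^n$ is a complete invariant of the category.
\end{theorem}

Thus the measures cannot be omitted from Theorem \ref{iso}. Now let $U_n(F)$ be the group of upper unitriangular $n\times n$ matrices over a finite extension $F$ of $\Q_p$. We have just seen that $\cR(U_3(F))$ depends only on $q$, and Karemaker \cite{Kar} showed that $\cR(\GL_2(F))$ does not depend on $F$ at all. Larger triangular groups behave quite differently.

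\begin{theorem}
\label{triangular}
Let $F$ and $F'$ be finite extensions of $\Q_p$, and let $n\geq4$ and $n'\geq2$. If the duals of $U_n(F)$ and $U_{n'}(F')$ are homeomorphic, then $n=n'$ and $F\cong F'$. The same conclusion therefore holds if $\cR(U_n(F))\simeq\cR(U_{n'}(F'))$.
\end{theorem}

\section{More on coadjoint orbits}
\label{orbits}

The normalization of $\mu_\cO$ matters throughout, so we first recall where it comes from. Let $P=\exp\fp$ be as in Theorem \ref{kirillov}. Integrating the kernel of $\pi_\cO(a)$ over the diagonal and applying Fourier inversion gives
\[ \tr\pi_\cO(a)=\int_{G/P}\int_{\fp}a(\exp\Ad(g)x)\,\psi(\xi(x))\,dx\,dg=\int_{G/P}\int_{\fp^\perp}\hat a(g(\xi+\nu))\,d\nu\,dg, \]
where $d\nu$ is dual to the measure on $\g/\fp$ that defines $dg$. Since $P\xi=\xi+\fp^\perp$, the right side is the integral of $\hat a$ against an invariant measure on $\cO$. On $\g/\g_\xi$ this measure is the product of a Haar measure on $\g/\fp$ with the dual measure on the Lagrangian subspace $\fp/\g_\xi$. Hence it is self-dual.

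Let $c$ be the nilpotence class of $\g$. Write the Campbell--Hausdorff series, up to degree $c$, as a rational combination of iterated brackets. Fix $N\geq1$ such that multiplication by $p^N$ takes these coefficients, and $1/c!$, into $\Z_p$. Call a $\Z_p$-lattice $L\subset\g$ \emph{good} if $[L,L]\subset p^NL$. Then $K=\exp L$ is a compact open subgroup of $G$. It acts on $L$ and on the group $L^\vee$ of continuous characters of $L$.

\begin{lemma}
\label{chain}
There are good lattices $L_0\subset L_1\subset\cdots$ with union $\g$ such that $[L_{n+1}:L_n]=p$ for all $n$.
\end{lemma}

\begin{proof}
Choose a basis $x_1,\dots,x_r$ such that $[x_i,x_j]$ lies in the span of the $x_k$ with $k>i,j$. For a suitable constant $C$, the lattice $\bigoplus p^{-m_i}\Z_px_i$ is good whenever
\[ m_k\geq m_i+m_j+C\qquad\text{for all } i,j<k. \]
These inequalities have solutions with all coordinates arbitrarily large. If $m\leq m'$ are two solutions, raise $m_r$ to $m'_r$ in steps of one, then raise $m_{r-1}$ to $m'_{r-1}$, and so on. Every intermediate vector is again a solution.
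\end{proof}

For $f\in L^\vee$, let $\rad f=\{x\in L: f([x,L])=1\}$. The finite group $L/\rad f$ carries the nondegenerate alternating pairing $f([x,y])$, so its order is an even power of $p$.

\begin{lemma}
\label{stab}
If $L$ is good, the stabilizer of $f\in L^\vee$ in $K$ is $\exp(\rad f)$. The orbit $Kf$ has $[L:\rad f]$ elements.
\end{lemma}

\begin{proof}
For $x\in L$ we have $\Ad(\exp x)-1=\ad x\circ u$, where $u=\sum_{k\geq0}(\ad x)^k/(k+1)!$. The operator $u$ is unipotent and preserves $L$, so $uL=L$. Therefore $(\Ad(\exp x)-1)L=[x,L]$, which gives the first claim. The second follows because $\exp$ preserves measure.
\end{proof}

Fix a chain as in Lemma \ref{chain} and put $K_n=\exp L_n$. An \emph{orbit of level} $n$ is a $K_n$-orbit $\Omega\subset L_n^\vee$. Its \emph{degree} is $d(\Omega)=|\Omega|^{1/2}$, a power of $p$. For orbits $\Omega$ and $\Omega'$ of levels $n$ and $n+1$, we write $\Omega\prec\Omega'$ if some element of $\Omega'$ restricts to an element of $\Omega$.

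\begin{lemma}
\label{branch}
If $\Omega\prec\Omega'$, then every element of $\Omega$ has exactly $d(\Omega')/d(\Omega)$ extensions in $\Omega'$.
\end{lemma}

\begin{proof}
Write $L\subset L'$ and $K\subset K'$ for the two lattices and groups, and let $f'\in\Omega'$ restrict to $f\in\Omega$. By $K$-equivariance it is enough to count the extensions of $f$.

Suppose $\rad f'\not\subset L$. Then $L'=L+\rad f'$, so $\rad f=L\cap\rad f'$ and $|\Omega|=|\Omega'|$. By Lemma \ref{stab}, $f$ and $f'$ have the same stabilizer in $K$. Thus $Kf'\to\Omega$ is a bijection, and $Kf'=\Omega'$ by counting. There is exactly one extension.

Suppose $\rad f'\subset L$. The subgroup $H=L/\rad f'$ has index $p$ in $L'/\rad f'$. Its orthogonal $H^\perp$ is cyclic of order $p$, hence isotropic, hence contained in $H$. So $[\rad f:\rad f']=p$ and $|\Omega'|=p^2|\Omega|$. By Lemma \ref{stab}, the stabilizer of $f$ in $K$ moves $f'$ through $p$ distinct characters. These are all of the extensions of $f$ to $L'$, and they lie in $\Omega'$.
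\end{proof}

For $f\in L_n^\vee$, let $B_f$ be the set of $\xi\in\g^*$ such that $\psi\circ\xi$ restricts to $f$. We call it a \emph{ball of level} $n$. The balls are compact and open, and they form a basis of the topology. Let $\Omega_n(\xi)$ be the orbit of $\psi\circ\xi|_{L_n}$. By Lemma \ref{branch}, every infinite chain $\Omega_m\prec\Omega_{m+1}\prec\cdots$ contains a compatible sequence of characters. It therefore has the form $(\Omega_n(\xi))_{n\geq m}$ for some $\xi$.

\begin{lemma}
\label{volume}
Let $\xi\in\cO$, let $C\subset\g^*$ be compact, and put $d_n=d(\Omega_n(\xi))$. For all large $n$ we have $\cO\cap C\subset K_n\xi$ and
\[ \mu_\cO(K_n\xi)=d_n,\qquad \mu_\cO(K_n\xi\cap B_f)=1/d_n\quad\text{for } f\in\Omega_n(\xi). \]
Consequently, if $\varphi\in C_c^\infty(\g^*)$, then for all large $n$
\begin{equation}
\label{sum}
\int\varphi\,d\mu_\cO=\frac1{d_n}\sum_{f\in\Omega_n(\xi)}\varphi(B_f).
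\end{equation}
\end{lemma}

\begin{proof}
The sets $K_n\xi$ form an increasing open cover of $\cO$, and $\cO\cap C$ is compact. This gives the inclusion. Let $\Lambda_n$ be the image of $L_n$ in $\g/\g_\xi$. By the definition of a quotient measure,
\[ \mu_\cO(K_n\xi)=\frac{\vol(K_n)}{\vol(K_n\cap G_\xi)}=\frac{\vol(L_n)}{\vol(L_n\cap\g_\xi)}=\vol(\Lambda_n). \]
For large $n$ we have $\Lambda_n^\perp\subset\Lambda_0^\perp\subset\Lambda_n$, where orthogonals are taken for $\psi\circ\beta_\xi$. Then $d_n^2=[\Lambda_n:\Lambda_n^\perp]$ by Lemma \ref{stab}. Self-duality gives $\vol(\Lambda_n)\vol(\Lambda_n^\perp)=1$, so $\vol(\Lambda_n)=d_n$. Finally, $K_n$ permutes the $d_n^2$ sets $K_n\xi\cap B_f$ transitively, so each has measure $1/d_n$.
\end{proof}

\section{The proof of Theorem \ref{exist}}
\label{existproof}

The construction compares the orbits of two points at all sufficiently high levels.

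\begin{proof}[Proof of Theorem \ref{exist}]
Put
\[ E_n=\{(\xi,\eta)\in\g^*\times\g^*:\Omega_m(\xi)=\Omega_m(\eta)\text{ for all } m\geq n\}. \]
If $\eta\in K_n\xi$, then $(\xi,\eta)\in E_n$. If $(\xi,\eta)\in E_n$, then every ball containing $\eta$ meets $G\xi$, and so $\eta\in G\xi$ because orbits are closed. Therefore $E=\bigcup_nE_n$.

Each function $\Omega_m$ is locally constant. Hence $E_n$ is a closed equivalence relation on $\g^*$, and it is open in $E_{n+1}$. Give each $E_n$ its subspace topology, and declare a subset of $E$ open if it meets every $E_n$ in an open set. Then $E$ is a second countable $\ell$-space in which the $E_n$ are open. Condition (L1) holds on each $E_n$, so it holds on $E$. The map $(g,\xi)\mapsto(g\xi,\xi)$ takes $K_n\times\g^*$ continuously into $E_n$, so it is continuous. This also gives (L2), since $K_n\xi$ is open in $G\xi$.

It remains to check (L3). The space $C_c^\infty(E)$ is spanned by the indicator functions of the sets $E_n\cap(B_e\times B_f)$, with $e,f\in L_m^\vee$ and $m\geq n$. So it is enough to show that the Liouville volume of
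\[ C=\{\eta\in B_f:(\xi,\eta)\in E_n\} \]
is a locally constant function of $\xi$. Let $\cO=G\xi$. The set $C$ is the intersection of the decreasing sequence
\[ C_r=\{\eta\in B_f:\Omega_j(\eta)=\Omega_j(\xi)\text{ for } n\leq j\leq r\},\qquad r\geq m. \]
The set $C_m$ is either empty or equal to $B_f$, and which case occurs depends only on the ball of level $m$ containing $\xi$. In the first case $C$ is empty.

In the second case, repeated use of Lemma \ref{branch} shows that $C_r$ is the disjoint union of $d(\Omega_r(\xi))/d(\Omega_m(\xi))$ balls $B_{f'}$ with $f'\in\Omega_r(\xi)$. Apply Lemma \ref{volume} with the compact set $B_f$. For large $r$, each of these balls has $\mu_\cO$-measure $1/d(\Omega_r(\xi))$. It follows that
\[ \mu_\cO(C)=\lim_r\mu_\cO(C_r)=1/d(\Omega_m(\xi)), \]
which again depends only on the ball of level $m$ containing $\xi$.
\end{proof}

\section{Traces on ultramatricial algebras}
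\label{traces}

A complex algebra $A$ is \emph{ultramatricial} if it is the union of an increasing sequence of finite-dimensional semisimple subalgebras $A_n$. These need not share an identity element. Write $\widehat A$ for the set of simple nondegenerate $A$-modules up to isomorphism. Adapting a term from \cite{Cam}, we call $A$ \emph{tame} if every $a\in A$ acts with finite rank on every $S\in\widehat A$. We then put $\tau_a(S)=\tr(a|S)$ and $T(A)=\{\tau_a:a\in A\}$.

For example, $\cH(G)$ is the union of a sequence of group algebras of finite quotients of the groups $K_n$. By Theorem \ref{kirillov} it is tame, and
\begin{equation}
\label{TG}
T(\cH(G))=T(G),
\end{equation}
because $a\mapsto\hat a$ is a bijection $\cH(G)\to C_c^\infty(\g^*)$.

We will use K\H{o}nig's lemma in the following form. Suppose $Z_m,Z_{m+1},\dots$ are finite sets and every element of $Z_{n+1}$ has a predecessor in $Z_n$. Then either $Z_n$ is empty for all large $n$, or there is an infinite sequence $z_n\in Z_n$ in which each term is a predecessor of the next.

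\begin{lemma}
\label{konig}
Let $A$ be tame and ultramatricial, and let $a\in A$. Consider one of the following conditions on a module $S$:
\[ \tr(a|S)=0,\qquad \tr(a|S)\in\Z_{\geq0},\qquad \tr(a|S)\in\Z\cap[0,\dim S]. \]
If the condition holds for all $S\in\widehat A$, then for large $n$ it holds for all $S\in\widehat{A_n}$.
\end{lemma}

\begin{proof}
Say $a\in A_m$. For $n\geq m$, let $Z_n\subset\widehat{A_n}$ be the set of modules for which the condition fails. As an $A_n$-module, a simple $A_{n+1}$-module is a direct sum of simple modules and a module with zero action. The condition passes to direct sums, so each member of $Z_{n+1}$ contains a member of $Z_n$.

If the lemma fails, we obtain a sequence $S_m\subset S_{m+1}\subset\cdots$ with $S_n\in Z_n$. Its union $S$ is a simple $A$-module. Since $aS$ is finite-dimensional, it lies in $S_n$ for large $n$, and then $\tr(a|S_n)=\tr(a|S)$. Also $\dim S_n$ increases to $\dim S$. So the condition holds for $S_n$ when $n$ is large, a contradiction.
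\end{proof}

Recall that $K_0(A)=\varinjlim K_0(A_n)$. Elliott's theorem \cite[Theorem 4.3]{Ell} says the following. If $A$ and $A'$ are ultramatricial, then any isomorphism $K_0(A)\to K_0(A')$ which maps the set of classes of idempotents of $A$ onto the corresponding set for $A'$ is induced by an isomorphism of algebras.

\begin{proposition}
\label{elliott}
Let $A$ and $A'$ be tame ultramatricial algebras, and let $h:\widehat A\to\widehat{A'}$ be a bijection which preserves dimensions and identifies $T(A')$ with $T(A)$. Then $h$ is induced by an isomorphism $A\cong A'$.
\end{proposition}

\begin{proof}
The group $K_0(A_n)$ is the group of integer-valued functions on $\widehat{A_n}$, and the class of an idempotent $e$ is $S\mapsto\tr(e|S)$. The classes of idempotents are the functions lying between $0$ and $\dim$. By the first case of Lemma \ref{konig}, the homomorphism $K_0(A)\to T(A)$ given by $[e]\mapsto\tau_e$ is injective. By the third case, it maps the classes of idempotents onto
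\[ \{\tau\in T(A):\tau(S)\in\Z\cap[0,\dim S]\text{ for all }S\in\widehat A\}. \]
This set generates the image of $K_0(A)$, and $h$ identifies it with the corresponding set for $A'$. Elliott's theorem now gives an isomorphism $\theta:A\to A'$ with $\tau_{\theta(e)}\circ h=\tau_e$ for all idempotents $e$.

Idempotents span $A$, so $S$ and $\theta^*h(S)$ have the same trace. Choose an idempotent $e$ with $eS\neq0$. Then $eS$ and $e\,\theta^*h(S)$ are finite-dimensional simple $eAe$-modules with the same character, so they are isomorphic. Hence $S\cong\theta^*h(S)$.
\end{proof}

\section{The proof of Theorem \ref{main}}
\label{mainproof}

In this section $E$ has an arbitrary Liouville topology and $A=C_c^\infty(E)$. We use repeatedly that a locally constant, compactly supported function on a closed subset of an $\ell$-space extends to such a function on the whole space. For $W\subset E$, put $W[\xi]=\{\eta:(\xi,\eta)\in W\}$. Let $E^{(2)}$ be the set of triples $(\xi,\eta,\zeta)$ lying in a common orbit. We embed it as a closed subset of $E\times E$ by $((\xi,\eta),(\xi,\zeta))$. By (L1), any other two of the three pairs give the same topology.

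Nonempty open subsets of an orbit have positive measure, so (L2) and (L3) imply that $\pr_1$ and $\pr_2$ are open maps. If $k,l\in A$, the function $k(\xi,\eta)l(\eta,\zeta)$ lies in $C_c^\infty(E^{(2)})$. It is therefore a finite sum of products $k'(\xi,\eta)l'(\xi,\zeta)$ with $k',l'\in A$, and (L3) shows that $k*l\in A$. Fubini's theorem gives associativity.

\begin{lemma}
\label{compact}
Every compact subset of $E$ lies in a compact open subset $\Gamma\subset E$ which is an equivalence relation on a compact open subset of $\g^*$.
\end{lemma}

\begin{proof}
Enlarge the given set to a symmetric compact open set $W$, and put $U=\pr_1(W)$. We may also assume that $W$ contains the diagonal of $U$. The $n$-fold composite $W^n$ is the set where the $n$th convolution power of $1_W$ is positive, so it is compact and open. The increasing union $\Gamma=\bigcup W^n$ is an equivalence relation on $U$.

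The classes of $\Gamma$ in an orbit $\cO$ partition the compact set $\cO\cap U$ into open sets, so they are compact. Thus for each $\xi$ the sequence $W^n[\xi]$ is eventually constant. It is constant from the first $n$ with $W^n[\xi]=W^{n+1}[\xi]$. The compact sets $\pr_1(W^{n+1}\setminus W^n)$ therefore decrease and have empty intersection. One of them is empty, and for that $n$ we have $\Gamma=W^n$.
\end{proof}

\begin{proposition}
\label{af}
The algebra $A$ is ultramatricial.
\end{proposition}

\begin{proof}
Put $k^*(\xi,\eta)=\overline{k(\eta,\xi)}$. This is an involution, and $k^**k=0$ implies $k=0$, as one sees by evaluating on the diagonal. So every finite-dimensional subalgebra stable under the involution is semisimple. Since $A$ has countable dimension, it suffices to show that any $k_1,\dots,k_r\in A$ generate a finite-dimensional algebra.

Choose $\Gamma$ as in Lemma \ref{compact} containing their supports. The functions $k_i(\eta,\zeta)$ are locally constant on the compact set $E^{(2)}\cap(\Gamma\times\Gamma)$. Hence there are a finite partition $\Gamma=\coprod W_a$ into compact open sets, and matrices $c_i$, such that
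\[ k_i(\eta,\zeta)=c_i(a,b)\qquad\text{whenever }(\xi,\eta)\in W_a\text{ and }(\xi,\zeta)\in W_b. \]
Let $m(\xi)$ be the diagonal matrix whose entries are the volumes of the sets $W_a[\xi]$. By (L3), $m$ takes only finitely many values. If $(\xi,\xi)\in W_a$ and $(\xi,\zeta)\in W_b$, then $(k_{i_1}*\cdots*k_{i_s})(\xi,\zeta)$ is the $(a,b)$ entry of
\[ c_{i_1}\,m(\xi)\,c_{i_2}\,m(\xi)\cdots m(\xi)\,c_{i_s}. \]
So all products of the $k_i$ are supported in $\Gamma$ and factor through one map $(\xi,\zeta)\mapsto(a,b,m(\xi))$ with finite image. They span a finite-dimensional space.
\end{proof}

Put $B=C_c^\infty(\g^*)$, with pointwise multiplication. Taking compactly supported sections is an equivalence from $\Sh(\g^*)$ to the category of nondegenerate $B$-modules. The stalk at $\xi$ of the sheaf belonging to $M$ is $M/\mathfrak m_\xi M$, where $\mathfrak m_\xi$ is the ideal of functions vanishing at $\xi$. For this see \cite[\S1]{BZ} or the appendix of \cite{Cam}.

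\begin{proposition}
\label{modsheaf}
The functor $\cF\mapsto\Gamma_c(\g^*,\cF)$, with the action
\[ (k\cdot m)(\xi)=\int k(\xi,\eta)\,\alpha_{\xi\eta}m(\eta)\,d\eta, \]
is an equivalence from $\Sh_E(\g^*)$ to the category of nondegenerate $A$-modules.
\end{proposition}

\begin{proof}
By the continuity of $\alpha$ and the compactness of the support of $k$, the integrand is a finite sum $\sum_jk_j(\xi,\eta)m_j(\xi)$, with $k_j\in A$ and $m_j$ compactly supported sections. So $k\cdot m$ is a compactly supported section by (L3), and Fubini's theorem shows that we have a module.

To prove nondegeneracy, let $m$ be supported in a compact open set $U$. The equation $\alpha_{\xi\eta}m(\eta)=m(\xi)$ holds on a compact open neighborhood $W$ of the diagonal of $U$, and we may assume that $\pr_1(W)=U$. Let $k(\xi,\eta)$ be the reciprocal of the volume of $W[\xi]$ for $(\xi,\eta)\in W$, and zero elsewhere. Then $k\cdot m=m$.

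Now let $M$ be a nondegenerate $A$-module. Since $A$ has local units, $M=A\otimes_AM$. The formula $(bk)(\xi,\eta)=b(\xi)k(\xi,\eta)$ makes $A$ a nondegenerate $B$-module, and this action commutes with right multiplication. So $M$ is a nondegenerate $B$-module, and $M=\Gamma_c(\g^*,\cF)$ for a sheaf $\cF$. For $\xi\in\cO$, the map $k\mapsto k(\xi,\cdot)$ identifies $A/\mathfrak m_\xi A$ with $C_c^\infty(\cO)$. The resulting right $A$-module structure on $C_c^\infty(\cO)$ does not depend on $\xi$. Hence
\[ \cF_\xi=C_c^\infty(\cO)\otimes_AM\qquad\text{for every }\xi\in\cO, \]
and we let $\alpha_{\xi\eta}$ be the identity of this space.

We check that $\alpha$ is continuous. Let $(\xi_0,\eta_0)\in E$, and write a given section as $k\otimes v$. Choose $l\in A$ with $l(\xi_0,\cdot)=k(\eta_0,\cdot)$. The triples $(\xi,\eta,\zeta)$ with $l(\xi,\zeta)\neq k(\eta,\zeta)$ form a closed subset of $E^{(2)}$. Its projection to the pair $(\xi,\eta)$ is proper, because $k$ and $l$ have compact support. So $l(\xi,\cdot)=k(\eta,\cdot)$ for all $(\xi,\eta)$ near $(\xi_0,\eta_0)$. On this neighborhood $\alpha$ carries the section $k\otimes v$ to the section $l\otimes v$, which proves continuity.

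The two constructions are inverse to each other. Starting from $M$, we recover the original action because $\int k(\xi,\eta)\,l(\eta,\cdot)\,d\eta=(k*l)(\xi,\cdot)$. Starting from $\cF$, we recover the usual $B$-module structure on $M=\Gamma_c(\g^*,\cF)$, hence the sheaf $\cF$. The identification $C_c^\infty(\cO)\otimes_AM\to\cF_\xi$ sends $\varphi\otimes m$ to $\int\varphi(\zeta)\,\alpha_{\xi\zeta}m(\zeta)\,d\zeta$. The original maps $\alpha_{\xi\eta}$ intertwine these identifications, so they too are recovered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cF$ be an equivariant sheaf and $\xi\in\cO$. By (L1) and (L2), $\alpha$ trivializes the restriction of $\cF$ to $\cO$. As $\cO$ is closed, we obtain an epimorphism
\begin{equation}
\label{quot}
\cF\longrightarrow\cF_\xi\otimes\C_\cO,
\end{equation}
through which every morphism from $\cF$ to a sum of copies of $\C_\cO$ factors. It follows that the simple objects of $\Sh_E(\g^*)$ are exactly the $\C_\cO$. By Proposition \ref{modsheaf}, the simple $A$-modules are the spaces $C_c^\infty(\cO)$.

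An element $k\in A$ acts on $C_c^\infty(\cO)$ by its restriction to $\cO\times\cO$, which is a locally constant kernel with compact support. This operator has finite rank, and its trace is $\int k(\xi,\xi)\,d\mu_\cO(\xi)$. The diagonal is a closed copy of $\g^*$ in $E$, so every function in $C_c^\infty(\g^*)$ has the form $k(\xi,\xi)$. Thus $A$ is tame and $T(A)=T(G)$.

Finally, $C_c^\infty(\cO)$ and $\pi_\cO$ have the same dimension. By \eqref{TG} and Propositions \ref{elliott} and \ref{af}, there is an isomorphism $\cH(G)\cong A$ that matches $\pi_\cO$ with $C_c^\infty(\cO)$. Proposition \ref{modsheaf} gives the equivalence of categories, and \eqref{quot} gives the description of the stalks.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{embed} and \ref{model}]
Use a topology for which $G\times\g^*\to E$ is continuous. Pulling $\alpha$ back along this map makes every $E$-equivariant sheaf $G$-equivariant. The map is surjective, so the two structures are respected by the same morphisms of sheaves. This proves Corollary \ref{embed}.

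The constant sheaf $\C$ on $\g^*$ satisfies $\Hom(\C,\C_\cO)=\C$ by \eqref{quot}. Its endomorphisms are the locally constant $G$-invariant functions on $\g^*$. Each such function acts naturally on all equivariant sheaves by multiplication. Conversely, an endomorphism of the identity functor acts on $\C$ by some function $z$, hence on $\C_\cO$ by $z(\cO)$. By \eqref{quot}, it then acts by $z(\cO)$ on the stalks along $\cO$ of every equivariant sheaf. This proves Corollary \ref{model}.
\end{proof}

\section{The proof of Theorem \ref{iso}}
\label{isoproof}

Let $X_0=[\g,\g]^\perp$ be the set of fixed points in $\g^*$, viewed also as a closed subset of $\widehat G$. An equivalence of categories has no evident reason to preserve one-dimensional representations, so we begin by characterizing $X_0$ topologically.

We need a theorem of Glimm \cite[Theorem 1]{Gli}; see also \cite[\S6.1]{Wil}. If a second countable locally compact group acts with closed orbits on a second countable locally compact Hausdorff space, then every nonempty closed subset of the orbit space has a nonempty relatively open Hausdorff subset.

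\begin{lemma}
\label{characters}
The set $X_0$ is the smallest nonempty closed subset of $\widehat G$ which is stable under all homeomorphisms of $\widehat G$.
\end{lemma}

\begin{proof}
Multiplication by nonzero scalars and translation by elements of $X_0$ induce homeomorphisms of $\g^*/G$. So every nonempty closed stable subset contains $0$, and hence contains $X_0$. Let $Z$ be the intersection of all such subsets. The points of $Z$ having a Hausdorff neighborhood in $Z$ form a stable, relatively open subset, which is nonempty by Glimm's theorem. Its complement in $Z$ is closed, stable and smaller than $Z$, so it is empty. In particular $0$ has a Hausdorff open neighborhood $W$ in $Z$.

Suppose $Z$ contains an orbit $\cO$ which is not a point. Then $\cO$ contains a nonconstant polynomial curve, so it is unbounded. Fix a norm on $\g^*$ with values in $p^\Z\cup\{0\}$. Choose $r\in p^\Z$ so small that $W$ contains every orbit in $Z$ having a point of norm $r$. There are $\eta_k\in\cO$ and scalars $\lambda_k\to0$ with $\|\lambda_k\eta_k\|=r$. After passing to a subsequence, $\lambda_k\eta_k\to\eta$ with $\|\eta\|=r$. The sequence $\lambda_k\cO$ in $W$ then converges both to $0$ and to $G\eta\in W$, which is impossible. Hence $Z=X_0$.
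\end{proof}

For a compact open set $U\subset\g^*$, define $v_U\in T(G)$ by $v_U(\cO)=\mu_\cO(U)$. By \eqref{sum} its values lie in $\Z[1/p]$, and they are integers on $X_0$. It vanishes identically only if $U$ is empty. The next lemma says that there are no other constraints on such volume functions.

\begin{lemma}
\label{split}
Let $U\subset\g^*$ be a compact open set or the complement of one. Let $\tau\in T(G)$ take values in $\Z[1/p]$, and in $\Z$ on $X_0$. If $0\leq\tau(\cO)\leq\mu_\cO(U)$ for all $\cO$, then $\tau=v_V$ for some compact open set $V\subset U$.
\end{lemma}

\begin{proof}
Write $\tau(\cO)=\int\varphi\,d\mu_\cO$, and choose $m$ such that $\varphi$ and $1_U$ are constant on balls of level $m$. For an orbit $\Omega$ of level $n\geq m$, put
\[ s(\Omega)=\sum_{f\in\Omega}\varphi(B_f),\qquad u(\Omega)=\#\{f\in\Omega:B_f\subset U\}. \]
Call $\Omega$ \emph{bad} unless $s(\Omega)$ is an integer between $0$ and $u(\Omega)$. There are finitely many bad orbits at each level, since $\varphi$ has compact support. By Lemma \ref{branch},
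\[ s(\Omega')=\sum_{\Omega\prec\Omega'}\frac{d(\Omega')}{d(\Omega)}\,s(\Omega), \]
and the same formula holds for $u$. The coefficients are positive integers. So every bad orbit of level greater than $m$ has a bad predecessor.

Suppose there is an infinite chain of bad orbits. It has the form $(\Omega_n(\xi))$ for some $\xi$; let $\cO=G\xi$ and $d_n=d(\Omega_n(\xi))$. By Lemma \ref{volume}, for large $n$ we have
\[ s(\Omega_n(\xi))=d_n\,\tau(\cO),\qquad u(\Omega_n(\xi))=d_n\,\mu_\cO(U\cap K_n\xi). \]
If $\cO$ is a point then $\tau(\cO)\in\Z$. Otherwise $d_n=\mu_\cO(K_n\xi)$ tends to infinity through powers of $p$. In both cases $d_n\tau(\cO)$ is eventually a nonnegative integer. Moreover, $\mu_\cO(U\cap K_n\xi)$ either is eventually equal to $\mu_\cO(U)$ or tends to infinity, so it is eventually at least $\tau(\cO)$. Thus $\Omega_n(\xi)$ is not bad for large $n$, a contradiction.

By K\H{o}nig's lemma there is a level $n$ with no bad orbits. From each orbit $\Omega$ of this level, select $s(\Omega)$ elements $f$ with $B_f\subset U$, and let $V$ be the union of the corresponding balls. This is a finite union. Since $\mu_\cO(B_f)$ depends only on $\cO$ and on the $K_n$-orbit of $f$, we get $v_V=\tau$.
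\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
The implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(d) are clear.

For (a)$\Rightarrow$(d), note that a finitely generated projective object $P$ of $\cR(G)$ is defined by an idempotent matrix over $\cH(G)$. The function $\pi\mapsto\dim\Hom_G(P,\pi)$ is the sum of the trace functions of the diagonal entries, so it lies in $T(G)$. These functions span $T(G)$, because idempotents span $\cH(G)$. Any equivalence preserves them, since the dimension may be taken over $\End_G(\pi)=\C$.

Assume (d) from now on. For $K\subset G$ compact open and $\rho\in\widehat K$, the function $\pi\mapsto\dim\Hom_K(\rho,\pi)$ belongs to $T(G)$. By the second case of Lemma \ref{konig}, every $\Z_{\geq0}$-valued member of $T(G)$ is a sum of such functions. The sets on which these functions are nonzero form a basis of the Fell topology \cite[Theorem 1.4]{Cam}. So $T(G)$ determines the topology, and $h$ is a homeomorphism. By Lemma \ref{characters}, $h$ maps $X_0$ onto $X_0'$. It therefore preserves dimensions, and Proposition \ref{elliott} gives (b). It also preserves the total mass of the Liouville measures.

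To prove (c), define a \emph{matching} to be a finite family of pairs $(U_i,U_i')$, where the $U_i\subset\g^*$ are disjoint compact open sets, the $U_i'\subset\g'^*$ are disjoint compact open sets, and $v_{U_i}=v_{U_i'}\circ h$. Suppose we are given a matching and a compact open set $V\subset\g^*$. Lemma \ref{split} gives subsets $V_i'\subset U_i'$ with $v_{V_i'}\circ h=v_{V\cap U_i}$. It also gives a compact open set $V'$, disjoint from all the $U_i'$, with $v_{V'}\circ h=v_{V\setminus\bigcup U_i}$. For this last step we use that $\mu_\cO$ and $\mu_{h(\cO)}$ have the same total mass. The pairs
\[ (U_i\cap V,\,V_i'),\qquad (U_i\setminus V,\,U_i'\setminus V_i'),\qquad (V\setminus\textstyle\bigcup U_i,\,V') \]
form a finer matching, in which $V$ is a union of pieces. The same can be done with the roles of $G$ and $G'$ exchanged.

Each of the two spaces has countably many compact open subsets. Start with the empty matching and treat these subsets alternately. Since $v_U=0$ only for empty $U$, we obtain an isomorphism $U\mapsto U'$ between the two Boolean rings of compact open sets, and $v_U=v_{U'}\circ h$. By Stone duality it comes from a homeomorphism $\Phi:\g^*\to\g'^*$. Then $\Phi_*\mu_\cO=\mu_{h(\cO)}$, and comparing supports gives $\Phi(\cO)=h(\cO)$.
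\end{proof}

\section{The proofs of Proposition \ref{nospace} and Theorem \ref{twostep}}

Both results rest on one computation. Suppose $\xi$ vanishes on $[\g,[\g,\g]]$. Then $\exp x$ sends $\xi$ to $\xi-\xi\circ\ad x$, so $G\xi=\xi+\g_\xi^\perp$. Choose a basis of $\g/\g_\xi$, and let $dx$ and $dv$ be the resulting Haar measures on $\g/\g_\xi$ and on its dual $\g_\xi^\perp$. The self-dual measure is $|\Pf\beta_\xi|\,dx$, and the linear map $x\mapsto\xi\circ\ad x$ multiplies volumes by $|\Pf\beta_\xi|^2$. Hence
\begin{equation}
\label{pf}
\mu_{G\xi}=|\Pf\beta_\xi|^{-1}\,dv.
\end{equation}

\begin{proof}[Proof of Proposition \ref{nospace}]
The category $\Sh(X)$ is generated by the sheaves $\C_U$, for $U\subset X$ open. A simple sheaf $S$ is a quotient of one of these, so $S=\C_Z$ for a locally closed set $Z$. Simplicity forces $Z$ to have no nonempty proper open subset. Therefore $\End(S)=\C$, and $\Hom(\C_U,S)=S(U)$ has dimension at most one for every $U$. A finitely generated object $P$ is a quotient of a finite sum of sheaves $\C_U$. So $\dim\Hom(P,S)$ is bounded as $S$ ranges over the simple objects.

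Now let $G$ be nonabelian, and let $P$ be compactly induced from the trivial representation of $K_0=\exp L_0$. This is finitely generated. By Theorem \ref{kirillov}(b), $\dim\Hom_G(P,\pi_\cO)=\mu_\cO(B_1)$, where $B_1$ is the ball of level zero containing the origin. Choose $\xi$ vanishing on $[\g,[\g,\g]]$ but not on $[\g,\g]$. By \eqref{pf}, $\mu_{G\lambda\xi}(B_1)\to\infty$ as $\lambda\to0$. So $\cR(G)$ is not equivalent to $\Sh(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twostep}]
Split $\g^*=\z^*\times\fv^*$ and put $w(t)=|\Pf\beta_t|$. The orbits are the points of $\{0\}\times\fv^*$ and the sets $\cO_t=\{t\}\times\fv^*$ for $t\neq0$, and $\cO_t$ has measure $w(t)^{-1}dv$. The Pfaffian is homogeneous of degree $d=\frac12\dim\fv$ and has no nontrivial zero. So $w$ is bounded above and below by constant multiples of $\|t\|^d$, and its nonempty level sets in $\z^*\setminus\{0\}$ are open Cantor sets. Also $p^dD(G)=D(G)$.

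Any lattice in a nonzero $p$-adic vector space is homeomorphic to $\Z_p$ by interlacing digits, and this homeomorphism respects normalized Haar measures. The space is a countably infinite union of cosets of the lattice, and there are lattices of every volume in $p^\Z$. So for each $k$ there is a homeomorphism $\theta:\fv^*\to\fv'^*$ with $\theta_*dv=p^{-k}dv'$. Likewise there is a homeomorphism $\sigma:\z^*\to\z'^*$ with $\sigma(0)=0$. The product $\sigma\times\theta$ carries orbits onto orbits, so the two duals are homeomorphic.

Suppose $D(G')=p^kD(G)$. By matching level sets, we can choose $\sigma$ so that $w'\circ\sigma=p^kw$. The bounds on $w$ and $w'$ ensure that $\sigma$ and its inverse are continuous at $0$. Then $\sigma\times\theta$ satisfies condition (c) of Theorem \ref{iso}.

Conversely, let $h$ satisfy the conditions of that theorem. It is a homeomorphism which maps $X_0$ onto $X_0'$, so $h(\cO_t)=\cO'_{\sigma(t)}$ for a bijection $\sigma$ between the nonzero elements of $\z^*$ and of $\z'^*$. A sequence $\cO_t$ converges to a point of $X_0$ if and only if $t\to0$. Hence $t\to0$ if and only if $\sigma(t)\to0$. Let $U$ be a compact open neighborhood of $0$, and let $U'=\Phi(U)$. For small $t$ we have
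\[ v_U(\cO_t)=c/w(t),\qquad v_{U'}(\cO'_{\sigma(t)})=c'/w'(\sigma(t)), \]
with constants $c,c'>0$. The left sides are equal. So $c'/c=p^k$ for some $k$, and the sets $D(G')$ and $p^kD(G)$ have the same sufficiently small elements. Both sets are stable under multiplication by $p^{\pm dd'}$, so they are equal.

For the Heisenberg group of dimension $2n+1$ over $F$, the forms $\beta_t$ are $\operatorname{Tr}_{F/\Q_p}(t\omega)$, where $t\in F$ and $\omega$ is a symplectic form on $F^{2n}$. Thus $w(t)$ is a constant multiple of $|N_{F/\Q_p}(t)|^n$, and $D(G)$ is a multiple of $q^{n\Z}$.
\end{proof}

\section{The proof of Theorem \ref{triangular}}

We shall recover the affine plane over $F$ from the way in which orbits degenerate onto $X_0$. Call a subset $S$ of a topological space a \emph{limit set} if some sequence converges to every point of $S$ and has no cluster point outside $S$. Every subsequence then has the same property. The map $\g^*\to\g^*/G$ is open, so $\cO_r\to G\xi$ if and only if there are $\xi_r\in\cO_r$ with $\xi_r\to\xi$.

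Let $G=U_n(F)$. We write elements of $\g^*$ as arrays $(\xi_{ij})_{i<j}$ over $F$, with $\xi(x)=\operatorname{Tr}_{F/\Q_p}\sum\xi_{ij}x_{ij}$. Then $X_0$ has the $F$-basis $e_1,\dots,e_{n-1}$, where $e_i$ has a single nonzero entry $1$ in position $(i,i+1)$. We put $e_n=0$. The elementary matrix $u_{ab}(t)$, for $a<b$, acts by
\begin{equation}
\label{root}
\xi_{ia}\mapsto\xi_{ia}+t\xi_{ib}\quad(i<a),\qquad \xi_{bj}\mapsto\xi_{bj}-t\xi_{aj}\quad(j>b),
\end{equation}
and it fixes the other entries. A \emph{standard plane} is a translate in $X_0$ of a subspace $Fe_k+\ell$, where $2\leq k\leq n-1$ and $\ell$ is an $F$-line in $Fe_{k-1}+Fe_{k+1}$.

\begin{lemma}
\label{planes}
Among the limit sets of $\widehat G$ which lie in $X_0$ and have more than one point, the minimal ones are exactly the standard planes.
\end{lemma}

\begin{proof}
First we show that a standard plane $\xi+Fe_k+F(\beta e_{k-1}-\gamma e_{k+1})$ is a limit set. Let $\eta$ have $\eta_{k-1,k+1}=\beta$ and $\eta_{k,k+2}=\gamma$, with all other entries zero; the second entry is omitted if $k=n-1$. By \eqref{root}, the orbit of $\xi+p^r\eta$ is the translate of the given plane by $p^r\eta$. Letting $r\to\infty$ exhibits the plane as a limit set.

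No standard plane contains another, so it remains to show that a limit set $S\subset X_0$ with more than one point contains a standard plane. Let $(\cO_r)$ be a sequence defining $S$. Only finitely many $\cO_r$ can be points.

For $\xi\notin X_0$, let $i$ be the least index such that $\xi_{ij}\neq0$ for some $j\geq i+2$, and take the largest such $j$. By \eqref{root}, the pair $(i,j)$ is constant on the orbit of $\xi$. Passing to a subsequence, we may assume that it is the same for all $\cO_r$. Two consequences of \eqref{root} hold for every $\xi\in\cO_r$. First, $u_{i,j-1}(t)\xi=\xi-t\xi_{ij}e_{j-1}$, so $\cO_r$ is stable under translation by $Fe_{j-1}$. Second, $u_{j-1,j}(t)\xi=\xi+tw$, where $w$ is supported in column $j-1$ and row $j$. Here $w\neq0$, because $w_{i,j-1}=\xi_{ij}$.

Take $\xi_r\in\cO_r$ converging to a point $\xi\in S$, and let $w_r$ be the corresponding vectors. After passing to a subsequence, the lines $Fw_r$ converge to a line $\ell$, which is also supported in column $j-1$ and row $j$. Every point of $\xi+Fe_{j-1}+\ell$ is a limit of points of the $\cO_r$, so this set lies in $S\subset X_0$. This forces $\ell\subset Fe_{j-2}+Fe_j$, and we have found a standard plane in $S$.
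\end{proof}

\begin{proof}[Proof of Theorem \ref{triangular}]
By Lemmas \ref{characters} and \ref{planes}, a homeomorphism of the duals restricts to a bijection $X_0\to X_0'$ which matches the standard planes. We must recover $n$ and $F$ from the set $X_0$ and this family of subsets.

Consider the standard planes through $0$. A vector with two or more nonzero coordinates lies in at most one of them. Indeed, if it has nonzero coordinates at $k-1$ and $k+1$, then it determines $k$ and $\ell$. If it has exactly two nonzero coordinates and they are adjacent, the plane must be the corresponding coordinate plane. The vectors $e_1$ and $e_{n-1}$ also lie in at most one standard plane through $0$. For $2\leq k\leq n-2$, the ones containing $e_k$ are exactly the planes $Fe_k+\ell$ with $\ell\subset Fe_{k-1}+Fe_{k+1}$.

Define an \emph{axis} to be an intersection of two distinct standard planes which has more than one point. We have just shown that the axes are the affine lines with direction $e_k$, for $2\leq k\leq n-2$. There are $\max(n-3,0)$ of them through each point. Since $n\geq4$, it follows that $n'=n$.

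Fix an axis $\xi+Fe_k$. Let $\mathscr P$ be the set of axes which lie with it in some standard plane, and which are equal to it or disjoint from it. Let $\mathscr L$ be the set of standard planes containing a member of $\mathscr P$. Both sets are defined by incidence alone. The members of $\mathscr P$ are the lines with direction $e_k$ in $\xi+Fe_{k-1}+Fe_k+Fe_{k+1}$, so $\mathscr P$ is identified with $F^2$. Under this identification, $\mathscr L$ is the set of all affine lines. Thus the affine planes over $F$ and $F'$ are isomorphic. An affine plane over a field determines that field \cite[Chapter II]{Art}, so $F\cong F'$. The last assertion of the theorem follows from Theorem \ref{iso}.
\end{proof}

\appendix

\section{The case of odd $p$}

When $p$ is odd, the equivalence of categories can be written down without Elliott's theorem. We use the topology of Section \ref{existproof}. The groups $K_n$ are uniform, so the orbit method applies to them (\cite{How2}, \cite[Theorem 2.6]{BS}). It says that their irreducible smooth representations $\rho_\Omega$ are indexed by the orbits of level $n$, with
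\[ \tr\rho_\Omega(\exp x)=\frac1{d(\Omega)}\sum_{f\in\Omega}f(x). \]
Lemma \ref{branch} then gives $\rho_{\Omega'}|_{K_n}\cong\bigoplus_{\Omega\prec\Omega'}\rho_\Omega$. Fix these isomorphisms. For $M\in\cR(G)$, put $M(\Omega)=\Hom_{K_n}(\rho_\Omega,M)$. We obtain decompositions
\begin{equation}
\label{system}
M(\Omega)\cong\bigoplus_{\Omega'\succ\Omega}M(\Omega'),
\end{equation}
and in particular projections $M(\Omega)\to M(\Omega')$. These are instances of the restriction maps of \cite{Cam}. Let $B_\Omega=\bigcup_{f\in\Omega}B_f$.

\begin{theorem}
For odd $p$ there is an equivalence $M\mapsto\widetilde M$ from $\cR(G)$ to $\Sh_E(\g^*)$ with
\[ \widetilde M_\xi=\varinjlim_nM(\Omega_n(\xi)). \]
Each element of $M(\Omega)$ defines a section over $B_\Omega$, and the maps $\alpha_{\xi\eta}$ come from the equality $\Omega_n(\xi)=\Omega_n(\eta)$ for large $n$. The equivalence sends $\pi_\cO$ to $\C_\cO$.
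\end{theorem}

\begin{proof}
Call a family of vector spaces $M(\Omega)$ with isomorphisms \eqref{system} a \emph{system}. A smooth representation of $G$ is a compatible family of smooth representations of the $K_n$, and the categories $\cR(K_n)$ are semisimple. Hence $\cR(G)$ is equivalent to the category of systems.

For any system, the recipe in the statement defines a sheaf $\widetilde M$: two of the given sections which agree at $\xi$ have the same image in some $M(\Omega_r(\xi))$, so they agree on a ball around $\xi$. If $\Omega$ has level $n$, the sections defined by $M(\Omega)$ are $E_n$-invariant. Since the $E_n$ are open, $\alpha$ is continuous.

Conversely, for an equivariant sheaf $\cF$ and an orbit $\Omega$ of level $n$, let $\cF(\Omega)$ be the space of $E_n$-invariant sections over $B_\Omega$. Suppose $U\subset B_\Omega$ is a nonempty union of balls of level $n$. Then an $E_n$-invariant section $m$ over $U$ extends uniquely to an element of $\cF(\Omega)$. The extension is $\eta\mapsto\alpha_{\eta,g\eta}m(g\eta)$, where $g\in K_n$ is any element with $g\eta\in U$. Now $B_\Omega$ is partitioned into the nonempty $E_n$-stable sets $B_\Omega\cap B_{\Omega'}$ with $\Omega'\succ\Omega$, and on each of these $E_n$ agrees with $E_{n+1}$. So the spaces $\cF(\Omega)$ form a system.

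We claim that $\varinjlim\cF(\Omega_n(\xi))\to\cF_\xi$ is bijective. A section near $\xi$ is invariant along $E_0\cap(B\times B)$ for some ball $B$ containing $\xi$, by the continuity of $\alpha$. If $B$ has level $r$, this set equals $E_r\cap(B\times B)$, so the section extends from $B$ to an element of $\cF(\Omega_r(\xi))$. This proves surjectivity, and the uniqueness of extensions proves injectivity. Thus $\cF$ is recovered from its system.

Next we claim that $M(\Omega)\to\widetilde M(\Omega)$ is bijective for every system. For $r\geq n$, the chains $\Omega=\Omega_n\prec\cdots\prec\Omega_r$ index both a decomposition $M(\Omega)=\bigoplus M(\Omega_r)$ and a partition of $B_\Omega$ into the nonempty sets $B_{\Omega_n}\cap\cdots\cap B_{\Omega_r}$. If an element defines the zero section, then by compactness all of its components vanish for large $r$. Given an invariant section, compactness provides an $r$ such that on each ball of level $r$ it comes from an element of the appropriate $M(\Omega_r)$. By the uniqueness of extensions, a single element serves on each piece of the partition. The sum of these elements defines the given section. This proves the claim, so the functor is an equivalence.

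Finally, the central idempotent of $\rho_\Omega$ has Fourier transform $1_{B_\Omega}$. By Theorem \ref{kirillov}(b), $\pi_\cO(\Omega)\neq0$ if and only if $\cO$ meets $B_\Omega$. The sheaf attached to $\pi_\cO$ is simple, so it is $\C_{\cO'}$ for some orbit $\cO'$. If $\xi\in\cO'$, then $\cO$ meets $B_{\Omega_n(\xi)}$ for every $n$, and hence meets every ball containing $\xi$. Since $\cO$ is closed, $\cO'=\cO$.
\end{proof}

\begin{thebibliography}{How2}

\bibitem[Art]{Art} E. Artin, \emph{Geometric Algebra}, Interscience, 1957.

\bibitem[BB]{BB} I. Belti\c{t}\u{a} and D. Belti\c{t}\u{a}, \emph{On the isomorphism problem for $C^*$-algebras of nilpotent Lie groups}, arXiv:1804.05562.

\bibitem[BZ]{BZ} J. Bernstein and A. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-Archimedean local field}, Russian Math. Surveys 31:3 (1976), 1--68.

\bibitem[BS]{BS} M. Boyarchenko and M. Sabitova, \emph{The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math. 165 (2008), 67--91.

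\bibitem[Cam]{Cam} J. Campbell, \emph{The Bernstein center of a $p$-adic unipotent group}, arXiv:1103.3313.

\bibitem[vD]{vD} G. van Dijk, \emph{Smooth and admissible representations of $p$-adic unipotent groups}, Compositio Math. 37 (1978), 77--101.

\bibitem[Ell]{Ell} G. A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra 38 (1976), 29--44.

\bibitem[GK]{GK} S. Gelfand and D. Kazhdan, \emph{Extensions of representations of $p$-adic nilpotent groups}, Adv. Math. 94 (1992), 240--255.

\bibitem[GPS]{GPS} T. Giordano, I. Putnam and C. Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. 469 (1995), 51--111.

\bibitem[GW]{GW} E. Glasner and B. Weiss, \emph{Weak orbit equivalence of Cantor minimal systems}, Internat. J. Math. 6 (1995), 559--579.

\bibitem[Gli]{Gli} J. Glimm, \emph{Locally compact transformation groups}, Trans. Amer. Math. Soc. 101 (1961), 124--138.

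\bibitem[How1]{How1} R. Howe, \emph{The Fourier transform for nilpotent locally compact groups, I}, Pacific J. Math. 73 (1977), 307--327.

\bibitem[How2]{How2} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. 73 (1977), 365--381.

\bibitem[Kar]{Kar} V. Karemaker, \emph{Hecke algebras for $\GL_n$ over local fields}, Arch. Math. 107 (2016), 341--353.

\bibitem[Kir]{Kir} A. A. Kirillov, \emph{Unitary representations of nilpotent Lie groups}, Uspekhi Mat. Nauk 17:4 (1962), 57--110.

\bibitem[Mat]{Mat} N. Matringe, \emph{Distinction for unipotent $p$-adic groups}, Bull. Iranian Math. Soc. 46 (2020).

\bibitem[Moo]{Moo} C. C. Moore, \emph{Decomposition of unitary representations defined by discrete subgroups of nilpotent groups}, Ann. of Math. 82 (1965), 146--182.

\bibitem[Ren]{Ren} J. Renault, \emph{A Groupoid Approach to $C^*$-Algebras}, Lecture Notes in Math. 793, Springer, 1980.

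\bibitem[Rod]{Rod} F. Rodier, \emph{D\'ecomposition spectrale des repr\'esentations lisses}, in: Non-commutative Harmonic Analysis (Marseille-Luminy, 1976), Lecture Notes in Math. 587, Springer, 1977.

\bibitem[Ste]{Ste} B. Steinberg, \emph{Modules over \'etale groupoid algebras as sheaves}, J. Aust. Math. Soc. 97 (2014), 418--429.

\bibitem[SV]{SV} \c{S}. Str\u{a}til\u{a} and D. Voiculescu, \emph{Representations of AF-Algebras and of the Group $U(\infty)$}, Lecture Notes in Math. 486, Springer, 1975.

\bibitem[Wil]{Wil} D. P. Williams, \emph{Crossed Products of $C^*$-Algebras}, Math. Surveys Monogr. 134, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
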